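\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[The Cantor--Bendixson rank of the Basilica group]{On the Cantor--Bendixson rank of the Basilica group and of branch groups that are not just infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cb}{\mathrm{rk_{CB}}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\grp}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
We determine the perfect kernel and the Cantor--Bendixson rank of the space of subgroups for every non-cyclic, torsion-free, self-replicating group generated by a bounded automaton on two letters. The rank is always $\omega^2$. This covers the Basilica group, the Brunner--Sidki--Vieira group, and the iterated monodromy group of every quadratic polynomial whose critical point is periodic of period at least two. We also show that every finitely generated branch group has rank at least $\omega$, and at least $\omega^2$ unless it is just infinite.
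\end{abstract}

\maketitle

\section{Introduction}

The subgroups of a countable group $G$ form a compact, totally disconnected space $\sub(G)$, the Chabauty space. Removing isolated points, transfinitely often if necessary, leaves the perfect kernel, and the number of steps needed is the Cantor--Bendixson rank. Cornulier, Guyot, and Pitsch computed this rank for abelian groups \cite{CGP10}, and Cornulier studied its analogue for normal subgroups \cite{Cor11}.

For groups acting on rooted trees, Skipper and Wesolek \cite{SW} answered a question of Grigorchuk by showing that the rank is $\omega$ for the Grigorchuk group and the Gupta--Sidki $3$-group. Francoeur and Leemann \cite{FL} extended this to all torsion GGS groups. Both computations rest on the subgroup induction property of Grigorchuk and Wilson \cite{GW03}, which also underlies the description of finitely generated subgroups in \cite{FGLN}. A weakly branch group with this property is torsion, and a finitely generated branch group with it is just infinite \cite{FL}. The method therefore cannot reach the Basilica group, the Hanoi towers group, or the iterated monodromy groups of polynomials.

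\begin{quest}
What is the Cantor--Bendixson rank of $\sub(G)$ for (weakly) branch groups that are not torsion? Is it always $\omega$?
\end{quest}

We answer the first question for a family that contains the standard torsion-free examples on the binary tree, and the second in the negative.

\begin{thm}[See Corollary~\ref{cor:examples}]
Let $G$ be the Basilica group, the Brunner--Sidki--Vieira group, or the iterated monodromy group of a quadratic polynomial whose critical point is periodic of period at least two. Then $\sub(G)$ has Cantor--Bendixson rank $\omega^2$.
\end{thm}

This is a case of a general theorem. Unlike the results of \cite{SW}, it assumes nothing about separability, congruence subgroups, or the form of finitely generated subgroups.

\begin{thm}[See Theorem~\ref{thm:kernel} and Corollary~\ref{cor:rank}]\label{thm:main}
Let $G\leq\Aut(\{0,1\}^*)$ be a finitely generated, torsion-free, self-replicating group of bounded automata, and suppose that $G$ is not cyclic. Then $\sub(G)$ has Cantor--Bendixson rank $\omega^2$. Moreover, the following are equivalent for $L\leq G$:
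\begin{enumerate}
\item $L$ lies outside the perfect kernel of $\sub(G)$.
\item $L$ is finitely generated and has boundedly many orbits on the levels.
\item Every subgroup of $G$ containing $L$ is finitely generated.
\item $\cb(L)<\omega^2$.
\end{enumerate}
\end{thm}

The proof requires a replacement for the Grigorchuk--Nagnibeda alternative of \cite{SW}. For a subgroup $H$ and a vertex $v$, write $H_v$ for the group of sections at $v$ of the elements of $H$ fixing $v$.

\begin{defn}\label{def:stable}
A subgroup $S\leq\Aut(\{0,1\}^*)$ is \textbf{stable} if it is finitely generated and level-transitive and, for every vertex $v$, the quotient of $S_v$ by its first rigid level stabilizer is cyclic.
\end{defn}

\begin{thm}[See Theorem~\ref{thm:alternative} and Proposition~\ref{prop:over}]
Let $G$ be as in Theorem~\ref{thm:main} and let $H\leq G$ be finitely generated. Either
\begin{enumerate}[(a)]
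\item $H_v$ is trivial for some vertex $v$, or
\item $H_v$ is stable for all sufficiently long $v$.
\end{enumerate}
A stable subgroup of $G$ is either cyclic or weakly branch, and in the latter case all its proper quotients are virtually nilpotent.
\end{thm}

The ordinal $\omega^2$ comes from the infinite proper quotients of $G$. For branch groups this phenomenon is completely general, so the just infinite hypothesis of \cite{SW} is necessary for the rank to be $\omega$.

\begin{thm}[See Theorem~\ref{thm:branch}]
If $G\leq\Aut(X^*)$ is a finitely generated branch group, then $\sub(G)$ has Cantor--Bendixson rank at least $\omega$. If $G$ is not just infinite, then the rank is at least $\omega^2$.
\end{thm}

We do not obtain an upper bound for bounded automata groups with torsion or over larger alphabets. In particular, for the Hanoi towers group we prove only the lower bound $\omega^2$.

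Our main tool is an Euler characteristic count (Lemma~\ref{lem:euler}) for labelled graphs in the style of Stallings \cite{Sta83}. The fact that bounded automata give Schreier graphs with boundedly many non-trivially labelled edges has been used before to study orbits \cite{BW21,Bar26}. The use of diagonal subgroups, and the perturbation in Lemma~\ref{lem:trivial}, are adapted from \cite{SW}. For the Basilica group itself, the branching structure is due to Grigorchuk and \.Zuk \cite{GZ02}, and it is known that proper quotients are virtually nilpotent \cite{Fra20}. Our groups are closely related to the generalized basilica groups of \cite{JSW}.

\section{Preliminaries}

\subsection{The Cantor--Bendixson derivative}

For a metrizable space $Y$, let $Y^\alpha$ denote the $\alpha$-th Cantor--Bendixson derivative; see \cite{Kec95}. When $Y$ is compact, the least $\alpha$ with $Y^\alpha=Y^{\alpha+1}$ is the \textbf{Cantor--Bendixson rank} of $Y$, and this $Y^\alpha$ is the \textbf{perfect kernel}. A point outside the kernel has \textbf{rank} $\cb(y)=\alpha$ if $y\in Y^\alpha\setminus Y^{\alpha+1}$. A point with a countable neighborhood lies outside the kernel. Transfinite induction gives the following.

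\begin{obs}\label{obs:cb}
A continuous injection $Y\to Z$ maps $Y^\alpha$ into $Z^\alpha$. If $O\subseteq Y$ is open, then $O^\alpha=O\cap Y^\alpha$. Finally, $Y^\alpha\times Z^\beta\subseteq (Y\times Z)^{\alpha+\beta}$.
\end{obs}

\subsection{The Chabauty space}

We give $\sub(G)$ the topology induced from $\{0,1\}^G$. The subgroups containing a given finitely generated subgroup form a clopen set, and every subgroup is a limit of its finitely generated subgroups. Our upper and lower bounds will come from the next two lemmas, which are in the spirit of \cite{Cor11}.

\begin{lem}\label{lem:nilpotent}
If $\Pi$ is finitely generated and virtually nilpotent, then $\sub(\Pi)^j=\emptyset$ for some finite $j$.
\end{lem}
\begin{proof}
Fix a nilpotent normal subgroup $\Pi_0$ of finite index. Set $f(A):=h(A)+|A\Pi_0:\Pi_0|$, where $h$ is the Hirsch length. The function $f$ is bounded and monotone.

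Suppose that $A\leq B$ and $f(A)=f(B)$. Then $B=A(B\cap\Pi_0)$, and $A\cap \Pi_0$ has finite index in $B\cap\Pi_0$. The elements of $\Pi_0$ with a positive power in $A\cap\Pi_0$ form a subgroup in which $A\cap\Pi_0$ has finite index \cite[Section 2.3]{LR04}. Hence, there are only finitely many such $B$.

As $A$ is finitely generated, it thus has a neighborhood in which all other points have a larger value of $f$. The lemma follows by downward induction on $f$.
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $N_0$ be a normal subgroup of a countable group $R$, let $d\geq 2$, and let $\Delta$ be the diagonal of the direct power $R^d$. Put $Z:=\sub(\Delta N_0^d)$.
\begin{enumerate}
\item If $R$ is residually finite and $N_0$ is infinite, then $\Delta\in Z^{d-1}$.
\item Suppose that $N_0>N_1>\cdots$ are normal in $R$ and have trivial intersection, that each $N_j/N_{j+1}$ is infinite, and that each $R/N_j$ is finitely generated and virtually nilpotent. Then $\Delta\in Z^{\omega\cdot(d-1)}$.
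\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be the space of normal subgroups of $R$ contained in $N_0$. The map
\[
(M_2,\dots,M_d)\mapsto\{(g_1,\dots,g_d)\mid g_1^{-1}g_i\in M_i\text{ for all }i\geq 2\}
\]
from $Y\times\dots\times Y$ to $Z$ is continuous and injective, and it sends the tuple of trivial groups to $\Delta$. By Observation~\ref{obs:cb}, it suffices to show that $\{1\}\in Y^1$ in case (1) and that $\{1\}\in Y^\omega$ in case (2). The former is clear.

For the latter, let $M^{(0)}>\dots>M^{(i)}$ be members of $Y$ with infinite successive indices and with $R/M^{(i)}$ finitely generated and virtually nilpotent. We show by induction on $i$ that $M^{(i)}\in Y^i$. By residual finiteness, $M^{(i)}$ is the intersection of a decreasing sequence of finite index normal subgroups $U_k$ of $R$. The groups $M^{(i-1)}\cap U_k$ differ from $M^{(i)}$, converge to it, and lie in $Y^{i-1}$ by induction. This proves the claim.

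In particular, $N_j\in Y^j$. Since $N_j\to\{1\}$, we obtain $\{1\}\in Y^\omega$.
\end{proof}

\subsection{Self-similar and branch groups}

Let $X^*$ be the tree of words over a finite alphabet $X$, and let $X^\omega$ be its space of rays. The \textbf{section} $g|_v$ of $g\in\Aut(X^*)$ is defined by $g(vw)=g(v)g|_v(w)$, and we write $\psi_v(g):=g|_v$. We denote by $v*g$ the automorphism that acts as $g$ on the subtree $vX^*$ and trivially elsewhere.

For $H\leq \Aut(X^*)$, the stabilizer of $v$ is $\st_H(v)$, and $H_v:=\psi_v(\st_H(v))$ is the \textbf{section} of $H$ at $v$. Note that $(H_v)_w=H_{vw}$. The rigid stabilizer is $\rist_H(v):=H\cap (v*\Aut(X^*))$. We write $\st_H(X^n)$ for the pointwise stabilizer of level $n$, and $\rist_H(X^n)$ for the product of the rigid stabilizers of its vertices.

A level-transitive group $G$ is \textbf{weakly branch} if every $\rist_G(v)$ is non-trivial, and \textbf{branch} if every $\rist_G(X^n)$ has finite index. A group $G$ is \textbf{self-replicating} if it contains all sections of its elements and $G_v=G$ for all $v$. An automorphism is a \textbf{bounded automaton} if it has finitely many distinct sections and the number of vertices of level $n$ with non-trivial section is bounded in $n$ \cite{Sid00}.

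The following commutator argument is standard; compare \cite[Theorem 4]{Gri00}.

\begin{lem}\label{lem:comm}
Let $A,B\leq\Aut(X^*)$. If $A$ moves $v$ and is normalized by $v*B$, then $v*B'\leq A$.
\end{lem}
\begin{proof}
Take $a\in A$ moving $v$, and take $b,c\in v*B$. The element $(ab^{-1}a^{-1})b$ lies in $A$, and its first factor commutes with $b$ and $c$. Its commutator with $c$ lies in $A$ and equals $[b,c]$.
\end{proof}

\section{Torsion-free bounded automata groups}

Until Section~\ref{sec:branch}, we take $X=\{0,1\}$. An automorphism is \textbf{active} if it moves the first level. Put $\varepsilon(g):=1$ if $g$ is active and $\varepsilon(g):=0$ otherwise.

\subsection{A family of groups}

For rays $p=p_1p_2\cdots$ and $q=q_1q_2\cdots$, there is a unique automorphism $\tau_{p,q}$ that sends $p$ to $q$ and has trivial section at every vertex off $p$. Its section at $p_1\cdots p_n$ is $\tau_{\sigma^np,\sigma^nq}$, where $\sigma$ is the shift. Furthermore, $\tau_{q,r}\tau_{p,q}=\tau_{p,r}$.

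\begin{defn}
Let $P$ be a finite $\sigma$-invariant set of periodic rays. Let $\sim$ be an equivalence relation on $P$, other than equality, such that $p\sim q$ implies $\sigma p\sim\sigma q$. We set
\[
\mc N:=\{\tau_{p,q}\mid p\sim q,\ p\neq q\}\quad\text{and}\quad G(P,\sim):=\grp{\mc N}.
\]
\end{defn}

Proposition~\ref{prop:class} will show that the non-cyclic groups of this form are exactly the groups of Theorem~\ref{thm:main}. From now on, $G=G(P,\sim)$. Each element of $\mc N$ has exactly one non-trivial section on the first level, and passing to this section permutes $\mc N$. In particular, $\mc N$ contains an active element.

\begin{lem}\label{lem:nucleus}
For $g\in G$ and all sufficiently long $v$, we have $g|_v\in\mc N\cup\{1\}$.
\end{lem}
\begin{proof}
By induction on word length, it suffices to treat a product $g=\tau_{p',q'}\tau_{p,q}$ of two elements of $\mc N$. If $p'=q$, then $g=\tau_{p,q'}$. Otherwise, beyond the level at which $p'$ and $q$ separate, at most one of the two factors of $g|_v$ is non-trivial.
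\end{proof}

\begin{lem}\label{lem:lambda}
There is a homomorphism $\lambda:G\to\Zb$ such that
\[
\lambda(g|_0)-\lambda(g|_1)=\varepsilon(g)\quad\text{for all }g\in G.
\]
\end{lem}
\begin{proof}
For an eventually periodic ray $\xi$, let $\xi^\sharp\in\{0,1\}^{\Zb}$ be the periodic sequence that agrees with $\xi$ at all large indices. Each generator, and hence each $g\in G$, permutes the eventually periodic rays and changes $\xi^\sharp$ for only finitely many of them. The finite sum
\[
\lambda(g):=\sum_\xi\big((g\xi)^\sharp_0-\xi^\sharp_0\big)
\]
therefore defines a homomorphism.

For $g=\tau_{p,q}\in\mc N$, the section at $p_1$ has $\lambda$-value $q_1-p_1$, and the other first level section is trivial. The identity thus holds on the symmetric generating set $\mc N$. If it holds for $g$ and $h$, then the formula $(gh)|_x=g|_{h(x)}h|_x$ shows that $\lambda((gh)|_0)-\lambda((gh)|_1)$ equals $\varepsilon(g)$ when $h$ is inactive and $1-\varepsilon(g)$ when $h$ is active. In both cases this is $\varepsilon(gh)$.
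\end{proof}

We also use the homomorphism $\mu(g):=\lambda(g|_0)+\lambda(g|_1)$. Lemma~\ref{lem:lambda} has the following consequences.

\begin{obs}\label{obs:mu}
If $g\in G$ is active, then $\lambda(g^2|_0)=\lambda(g^2|_1)=\mu(g)$ is odd. If $\mu(g)=0$, then $g$ is inactive and $\lambda(g|_0)=\lambda(g|_1)=0$.
\end{obs}

\subsection{Graphs of subgroups}

Let $\Theta$ be a finite connected graph with a base vertex $o$. Suppose that each oriented edge $e$ carries a label $\ell(e)\in G$, with opposite edges carrying inverse labels. The label of a path $e_1\cdots e_r$ is $\ell(e_r)\cdots\ell(e_1)$. We say that $\Theta$ \textbf{represents} the subgroup $H$ formed by the labels of the closed paths at $o$. Every finitely generated subgroup is represented by a graph with labels in $\mc N$.

Let $\Theta\times X^n$ be the covering graph in which an edge $e$ from $y$ to $y'$ lifts, for each $v\in X^n$, to an edge from $(y,v)$ to $(y',\ell(e)(v))$ labelled $\ell(e)|_v$. Let $\Theta^{(n)}$ be obtained from this cover by contracting all edges labelled by the identity. The components of $\Theta^{(n)}$ correspond to the $H$-orbits on $X^n$, and the component based at the image of $(o,v)$ represents $H_v$. We also have $\Theta^{(n+1)}=(\Theta^{(n)})^{(1)}$.

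If the labels of $\Theta$ lie in $\mc N$, then every edge has exactly one lift with a non-trivial label. In that case $\Theta^{(n)}$ again has labels in $\mc N$, and it has the same number of edges as $\Theta$.

\begin{lem}\label{lem:euler}
Let $\Theta$ have $k$ vertices and labels in $\mc N$, and let it represent a subgroup $H$ containing an active element. Then $\Theta^{(1)}$ is connected and has $k'\leq k$ vertices. If $k'=k$, then $H/\rist_H(X)$ is cyclic.
\end{lem}
\begin{proof}
Connectedness is clear. Let $T\subseteq\Theta\times X$ consist of all $2k$ vertices and the trivially labelled edges, so that $T$ has $k'$ components. Since $|X|=2$, exactly one lift of each edge of $\Theta$ lies in $T$. Thus, $\Theta$ is obtained from $T$ by identifying $(y,0)$ with $(y,1)$ for every vertex $y$. Up to homotopy, $\Theta$ is the union of $T$ and $k$ arcs.

Let $J$ be the normal subgroup of $\pi_1(\Theta,o)$ generated by the images of the closed paths of $T$. Collapsing each component of $T$ leaves a connected graph with $k'$ vertices and $k$ edges. Hence, $\pi_1(\Theta,o)/J$ is free of rank $k-k'+1$.

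A closed path in $T$, joined to the base vertex, is labelled in $\Theta$ by an element of $H$ that fixes a letter and has trivial section there. Such an element lies in the rigid stabilizer of the other letter. The group $H/\rist_H(X)$ is therefore a quotient of $\pi_1(\Theta,o)/J$. It is non-trivial, because $H$ contains an active element. We conclude that $k-k'+1\geq 1$, and that $H/\rist_H(X)$ is cyclic when $k'=k$.
\end{proof}

\begin{prop}\label{prop:class}
The group $G=G(P,\sim)$ is a stable, torsion-free, self-replicating group of bounded automata. Conversely, every non-trivial, finitely generated, torsion-free, self-replicating group of bounded automata on $X^*$ has this form.
\end{prop}
\begin{proof}
The generators of $G$ are bounded automata whose sections lie in $G$. Let $\Theta$ be the one-vertex graph with a loop for each pair of mutually inverse elements of $\mc N$. By Lemma~\ref{lem:euler}, $\Theta^{(1)}$ has one vertex, so it is a copy of $\Theta$. It follows that $G_v=G$ for all $v$, that $G$ is level-transitive, and that $G$ is stable.

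An element of finite order has $\mu$-value zero. It is therefore inactive, and its two sections again have finite order. By induction it fixes every level, so $G$ is torsion-free.

For the converse, let $\Gamma$ be a group as stated and let $g\in\Gamma$. An automorphism whose first level sections are trivial has order at most two. Hence, every non-trivial element of $\Gamma$ has a non-trivial section on the first level. The number of non-trivial sections of $g$ on level $n$ is thus non-decreasing in $n$, and so it is eventually constant. For large $n$, each of these sections has exactly one non-trivial section on every level, so it equals some $\tau_{p,q}$. As $g$ has finitely many sections, $p$ and $q$ are periodic once $n$ is large enough.

Apply this to a finite generating set of $\Gamma$. Since $\Gamma$ is self-replicating, it is generated by the resulting elements $\tau_{p,q}$ together with their sections. The pairs $(p,q)$ that occur generate the required relation $\sim$.
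\end{proof}

\subsection{The alternative}

\begin{thm}\label{thm:alternative}
For $H\leq G$ finitely generated, exactly one of the following holds:
\begin{enumerate}[(a)]
\item $H_v$ is trivial for some $v\in X^*$.
\item $H$ has boundedly many orbits on the levels.
\end{enumerate}
In case (b), $H_v$ is stable for all sufficiently long $v$.
\end{thm}
\begin{proof}
If $H_v$ is trivial, then the descendants of $v$ lie in distinct orbits, so (b) fails.

Suppose that (a) fails, and represent $H$ by a graph $\Theta$ with labels in $\mc N$. Every component of $\Theta^{(n)}$ contains an edge, so the number of orbits on $X^n$ is at most the number of edges of $\Theta$. This proves (b).

The number of orbits is non-decreasing in $n$, so it is constant from some level on. On that level, every $H_v$ is level-transitive. Represent $H_v$ by a graph $\Theta_v$ with labels in $\mc N$. By Lemma~\ref{lem:euler}, the number of vertices of $\Theta_v^{(n)}$ is non-increasing in $n$, hence eventually constant. The second part of that lemma now shows that $H_{vw}$ is stable for all long $w$.
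\end{proof}

\begin{lem}\label{lem:finite}
Let $S\leq G$ be finitely generated and level-transitive. There is a finite set $\mc F$ of subgroups of $G$ such that, for each finitely generated $L$ with $S\leq L\leq G$, we have $L_u\in\mc F$ for all sufficiently long $u$.
\end{lem}
\begin{proof}
Represent $S$ by a graph $\Theta$ with $k$ vertices and labels in $\mc N$. By Lemma~\ref{lem:euler}, each $\Theta^{(n)}$ is connected and has at most $k$ vertices.

To represent $L$, add loops at $o$ labelled by generators of $L$. For large $n$, Lemma~\ref{lem:nucleus} shows that the lifts of these loops to level $n$ have labels in $\mc N\cup\{1\}$. For $u\in X^n$, the group $L_u$ is therefore represented by a graph with at most $k$ vertices and labels in $\mc N\cup\{1\}$. Choosing a spanning tree, we see that $L_u$ is generated by products of at most $2k-1$ elements of $\mc N$. There are finitely many such subgroups.
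\end{proof}

\section{Stable subgroups}

Note that all sections of a stable group are stable.

\begin{lem}\label{lem:cyclic}
Let $L\leq G$ be level-transitive. Then $\lambda(L_x)\neq 0$ for $x\in X$. If some section of $L$ is cyclic, then $L$ is cyclic.
\end{lem}
\begin{proof}
The first claim follows from Observation~\ref{obs:mu}. For the second, we may assume by induction that the cyclic section is on the first level. The conjugate groups $L_0$ and $L_1$ are then both cyclic, so $\lambda$ is injective on each of them. By Observation~\ref{obs:mu}, $\mu$ is injective on $L$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $S\leq G$ be stable.
\begin{enumerate}
\item For $x\in X$, we have $\psi_x(\rist_S(x))=S_x\cap\ker\lambda$.
\item For $u\in X^*$, we have $u*S_u'\leq S'$ and $u*S_u''\leq S''$.
\item Let $g\in G$ and $n\geq 0$. If for each $u\in X^n$ the element $g$ agrees on $uX^*$ with some element of $S$, then $g\in S$.
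\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $D:=\psi_x(\rist_S(x))$. Lemma~\ref{lem:lambda} gives $D\leq\ker\lambda$. The group $S_x/D$ is a quotient of $\st_S(X)/\rist_S(X)$, so it is cyclic. It maps onto the infinite cyclic group $\lambda(S_x)$, and this map must be an isomorphism.

(2) Since $S_x/D$ is cyclic, $[D,S_x]=S_x'$. Hence,
\[
x*S_x'=[\rist_S(x),\st_S(X)]\leq S'.
\]
The first inclusion follows by induction on the length of $u$, and the second by taking derived subgroups.

(3) Suppose first that $n=1$. Multiplying by an element of $S$, we may assume that $g$ is trivial on $0X^*$. Then $g|_1\in S_1$, and $\lambda(g|_1)=0$ by Lemma~\ref{lem:lambda}. By (1), $g\in S$.

Now let $n>1$ and $v\in X^{n-1}$. Choose $s\in S$ with $s(v)=g(v)$. The element $(s^{-1}g)|_v$ satisfies the hypothesis for $S_v$ on the first level, so it lies in $S_v$. Thus, $g$ agrees on $vX^*$ with an element of $S$, and we conclude by induction on $n$.
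\end{proof}

\begin{prop}\label{prop:stable}
Let $S\leq G$ be stable and not cyclic.
\begin{enumerate}
\item $S$ is weakly branch and is not solvable.
\item $S/S''$ is virtually nilpotent.
\item If $A\leq\Aut(X^*)$ moves a vertex $w$ and is normalized by $w*S''$, then $wu*S_u''\leq A$ for all sufficiently long $u$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) In an abelian stable group, the rigid stabilizers of $0$ and $1$ are conjugate, hence equal, hence trivial. Such a group is therefore cyclic. By Lemma~\ref{lem:cyclic}, no $S_u$ is abelian, and Lemma~\ref{lem:stable}(2) shows that $S$ is weakly branch. By Lemma~\ref{lem:comm}, if a group has non-trivial rigid stabilizers at all vertices, then it is non-abelian. The same then holds for each of its rigid stabilizers, and the property passes to the derived subgroup. Hence, $S$ is not solvable.

(2) Put $U:=S'$. We claim that $U_u$ has finite index in $S_u$ for some $u$.

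Take an element $g\in U\setminus\{1\}$ and a vertex $w$ fixed by $g$ such that $g|_w$ is active. Put $u:=w0$. Observation~\ref{obs:mu} gives $\lambda(U_u)\neq 0$. It remains to see that $U_u$ contains $S_u\cap\ker\lambda$. Let $d$ be an element of the latter group, and let $s\in S_w$ be active. By Lemma~\ref{lem:stable}, we have $0*d\in S_w$ and $S_w'\leq U_w$. The commutator $s(0*d)^{-1}s^{-1}(0*d)$ thus lies in $U_w$. It fixes $0$ and has section $d$ there, which proves the claim.

By level-transitivity, the claim holds for all $u$ on some level $j$. For such $u$, the group $S_u/[U_u,S_u']$ is virtually nilpotent, since the image of $U_u$ has class at most two. As $u*S_u'\leq U$, the group $S''$ contains
\[
B:=\prod_{u\in X^j}u*[U_u,S_u'].
\]
Finally, $\st_S(X^j)/B$ embeds in the product of the groups $S_u/[U_u,S_u']$.

(3) Lemma~\ref{lem:comm} gives $w*S'''\leq A$. The group $S'''$ is non-trivial and normal in $S$, so it moves every sufficiently long $u$. It is normalized by $u*S_u'$. A second application of Lemma~\ref{lem:comm} gives $u*S_u''\leq S'''$.
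\end{proof}

A finitely generated level-transitive subgroup need not be weakly branch, since it may act diagonally on two subtrees. The next proposition rules this out for groups containing a stable subgroup, even a cyclic one. We write
\[
Z_j(L):=\prod_{u\in X^j}u*L_u''.
\]

\begin{prop}\label{prop:over}
Let $L\leq G$ be finitely generated and not cyclic, and suppose that $L$ contains a stable subgroup $S$. Then every non-trivial normal subgroup of $L$ contains $Z_j(L)$ for all sufficiently large $j$. In particular, $L$ is weakly branch and its proper quotients are virtually nilpotent.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:alternative}, there is a least $n$ such that the sections of $L$ on level $n$ are stable. They are not cyclic, by Lemma~\ref{lem:cyclic}.

It suffices to show that $Z_j(L)\leq L$ for large $j$. Indeed, a non-trivial normal subgroup moves every sufficiently long vertex, so Proposition~\ref{prop:stable}(3) then gives the first assertion. The second follows from parts (1) and (2) of that proposition.

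We argue by induction on $n$. The case $n=0$ is Lemma~\ref{lem:stable}(2). For $n>0$, the proposition holds for $M:=L_0$. If the normal subgroup $\psi_0(\rist_L(0))$ of $M$ is non-trivial, then it contains $Z_j(M)$ for large $j$. Conjugating by an active element of $L$ gives $Z_{j+1}(L)\leq L$, as required.

Suppose toward a contradiction that $\rist_L(X)$ is trivial. Then $S$ is not weakly branch, so $S=\grp{\gamma}$ with $\gamma$ level-transitive. Moreover, $\psi_0:\st_L(X)\to M$ is an isomorphism. Under it, conjugation by $\gamma$ becomes an automorphism $\beta$ of $M$. This automorphism fixes $\delta:=\gamma^2|_0$, and $\beta^2$ is conjugation by $\delta$. The element $\delta$ is level-transitive.

Put $R_x:=\rist_M(x)$ and $A_x:=\beta(R_x)$ for $x\in X$. The groups $A_0$ and $A_1$ are non-trivial and commute with each other. Both are normalized by $\beta(\st_M(X))$. This subgroup has index two in $M$, so it contains $\delta^2$, and it contains $Z_j(M)$ for large $j$. If $A_0$ and $A_1$ moved a common vertex, then Proposition~\ref{prop:stable}(3) would place a non-abelian group $u*M_u''$ inside both, which is impossible.

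The sets of rays moved by $A_0$ and by $A_1$ are therefore disjoint. They are also non-empty, open, and $\delta^2$-invariant. Since $\delta^2$ acts minimally on each of $0X^\omega$ and $1X^\omega$, they are these two halves in some order. Thus, either $\beta(R_x)\leq R_x$ for both $x$, or $\beta(R_x)\leq R_{1-x}$ for both $x$. In each case $\beta^2(R_0)\leq R_0$. This is absurd, because $\beta^2(R_0)=\delta R_0\delta^{-1}=R_1$.
\end{proof}

\section{On the two cases of the alternative}

In this section and the next, we assume that $G$ is not cyclic, and we put $K:=G'$. By Lemma~\ref{lem:stable} and Proposition~\ref{prop:stable}, the group $K$ is non-trivial and $u*K\leq K$ for all $u\in X^*$.

\subsection{Subgroups with a trivial section: Case (a)}

\begin{lem}\label{lem:trivial}
If $H\leq G$ and $H_v$ is trivial for some $v$, then $H$ lies in the perfect kernel of $\sub(G)$.
\end{lem}
\begin{proof}
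Choose pairwise incomparable words $w_i$, $i\in\Nb$, and let $Y_i$ be the $H$-orbit of $vw_i$. Since $H_v$ is trivial, the sets $Y_i$ are disjoint, their elements are pairwise incomparable, and $H_u$ is trivial for all $u\in Y_i$. The group $H$ normalizes each $J_i:=\prod_{u\in Y_i}u*K$, and it meets $\bigoplus_iJ_i$ trivially. The map
\[
I\mapsto H\ltimes\bigoplus_{i\in I}J_i
\]
is therefore a continuous injection from the Cantor set of subsets of $\Nb$ into $\sub(G)$. Its image contains $H$.
\end{proof}

\subsection{Subgroups with boundedly many orbits: Case (b)}

Fix a finitely generated $H\leq G$ with boundedly many orbits on the levels, and fix $m$ such that $H_v$ is stable for all $v\in X^m$. Let $\mc L$ be the set of finitely generated subgroups of $G$ containing $H$.

For $L\in\mc L$, put $L^\circ:=\st_L(X^m)$. This group also has boundedly many orbits on the levels. There is thus a finite partition of $X^\omega$ into clopen sets $C$ such that, for large $j$, the $L^\circ$-orbits on $X^j$ are the sets
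\[
C_j:=\{u\in X^j\mid uX^\omega\subseteq C\}.
\]
We call the sets $C$ the \textbf{components} of $L$, and we write $\rho_C$ for restriction to $C$. Each component lies below a single $v\in X^m$, and we call it \textbf{cyclic} if $L_v$ is cyclic. Two non-cyclic components $C$ and $C'$ are \textbf{linked} if $\rho_C$ and $\rho_{C'}$ have the same kernel on $L^\circ$. For large $j$, we consider the following group acting on $C$:
\[
Z_j^C:=\prod_{u\in C_j}u*L_u''.
\]

\begin{lem}\label{lem:component}
Let $C$ be a non-cyclic component of $L\in\mc L$. If a normal subgroup $A$ of $L^\circ$ acts non-trivially on $C$, then $\rho_C(A)$ contains $Z_j^C$ for all sufficiently large $j$. Consequently:
\begin{enumerate}
\item $\rho_C(A)$ has trivial centralizer in the homeomorphism group of $C$.
\item $\rho_C(L^\circ)$ is not virtually nilpotent, but all its proper quotients are.
\end{enumerate}
\end{lem}
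\begin{proof}
Say that $C$ lies below $v\in X^m$. The group $\psi_v(L^\circ)$ is normal and of finite index in $L_v$, and $L_v$ contains the stable group $H_v$. By Proposition~\ref{prop:over}, $\psi_v(L^\circ)$ contains $Z_j(L_v)$ for large $j$, so $Z_j(L_v)$ normalizes $\psi_v(A)$. As $A$ is normal, it moves every vertex of $C_j$ for large $j$. Proposition~\ref{prop:stable}(3) now yields the first assertion.

A non-trivial homeomorphism of $C$ moves some arbitrarily small cylinder $uX^\omega$ off itself, and so it cannot centralize $u*L_u''$. This gives (1). By Proposition~\ref{prop:stable}, the group $Z_j^C$ is not solvable and $\rho_C(L^\circ)/Z_j^C$ is virtually nilpotent. This gives (2).
\end{proof}

\begin{defn}
Subgroups $L\leq M$ in $\mc L$ have the \textbf{same type} if the following hold:
\begin{enumerate}[(T1)]
\item They induce the same permutation group on $X^m$.
\item They have the same components.
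\item $L_u=M_u$ for all sufficiently long $u$.
\item The same pairs of components are linked for $L$ and for $M$.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:cyclic}, conditions (T2) and (T3) imply that $L$ and $M$ have the same cyclic components.

\begin{lem}\label{lem:types}
There is a bound on the number of changes of type along any finite chain in $\mc L$.
\end{lem}
\begin{proof}
Conditions (T1) and (T2) clearly fail at boundedly many steps.

For (T3), take a level $j$ that is large for all members of the chain, and choose one vertex $u\in X^j$ below each $v\in X^m$. By Lemma~\ref{lem:finite} applied to $H_v$, the sections at $u$ of the members of the chain lie in a finite set depending only on $H$. These sections increase along the chain, so only boundedly many steps change any of them. At every other step (T3) holds. Indeed, $H_v$ is level-transitive, so conjugation by elements of $H$ carries the equality of sections to all of $X^j$, and hence to all deeper levels.

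Along a part of the chain on which (T1)--(T3) hold, the linking relation can only become finer. It therefore changes boundedly often.
\end{proof}

The next proposition places all overgroups of one type inside a single virtually nilpotent group.

\begin{prop}\label{prop:envelope}
For each $L\in\mc L$, there are a group $Q\leq\Aut(X^*)$ and a normal subgroup $N$ of $Q$ with $N\leq L^\circ$ such that
\begin{enumerate}
\item $Q/N$ is finitely generated and virtually nilpotent, and
\item $M^\circ\leq Q$ whenever $M\in\mc L$ contains $L$ and has the same type.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $n\geq m$ such that the sections of $L$ on level $n$ are stable and each component is a union of cylinders of level $n$. Let $E$ be the group of automorphisms that preserve every component and agree, on each subtree $wX^*$ with $w\in X^n$, with some element of $L$.

Let $M$ be as in (2). We first check that $M^\circ\leq E$. Take $g\in M^\circ$ and $w\in X^n$, and use (T2) to choose $l\in L$ with $l(w)=g(w)$. The groups $L_w\leq M_w$ are level-transitive and have the same sections at long words. The element $(l^{-1}g)|_w$ of $M_w$ therefore agrees with an element of $L_w$ on each subtree of some level. By Lemma~\ref{lem:stable}(3), it lies in $L_w$. Hence, $g\in E$.

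For a component $C$ and $j\geq n$, the group $Z_j^C$ is a normal subgroup of $\rho_C(E)$. A finite index subgroup of the quotient embeds in $\prod_{u\in C_j}L_u/L_u''$, so the quotient is finitely generated and virtually nilpotent. If $C$ is cyclic, then $Z_j^C$ is trivial.

Let $C$ be non-cyclic, and let $C'$ be a component not linked to it. The kernel of $\rho_{C'}$ on $L^\circ$ acts non-trivially on $C$. Otherwise, $\rho_C(L^\circ)$ would be a quotient of a cyclic group or a proper quotient of $\rho_{C'}(L^\circ)$, contrary to Lemma~\ref{lem:component}(2). Moreover, if two normal subgroups of $L^\circ$ act non-trivially on $C$, then so does their commutator, because both images contain a common non-abelian group $Z_j^C$. Taking an iterated commutator of the kernels, we obtain a normal subgroup of $L^\circ$ that acts non-trivially on $C$ and trivially on every component not linked to $C$. Its image under $\rho_C$ contains $Z_j^C$ for large $j$.

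Let $\mc C$ consist of all cyclic components and one representative of each class of linked components. For large $j$, put
\[
\pi:=\prod_{C\in\mc C}\rho_C,\qquad\Pi:=\prod_{C\in\mc C}\rho_C(E),\qquad Z:=\prod_{C\in\mc C}Z_j^C.
\]
We have shown that $Z\leq\pi(L^\circ)$, that $Z$ is normal in $\Pi$, and that $\Pi/Z$ is finitely generated and virtually nilpotent. Define $N:=L^\circ\cap\pi^{-1}(Z)$, and let $Q$ be the normalizer of $N$ in $E$.

By (T4), the map $\pi$ is injective on $M^\circ$. Since $\pi(M^\circ)$ normalizes $\pi(N)=Z$, the group $M^\circ$ normalizes $N$. This proves (2).

For (1), it suffices to show that $\pi$ is injective on $Q$, as then $Q/N$ embeds in $\Pi/Z$. Suppose that $g\in Q$ and $\pi(g)=1$. Since $\pi$ is injective on $N$, the element $g$ centralizes $N$. Every component $C'\notin\mc C$ is linked to a member of $\mc C$, so $N$ acts non-trivially on $C'$. By Lemma~\ref{lem:component}(1), $g$ is trivial on $C'$. Hence, $g=1$.
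\end{proof}

\begin{thm}\label{thm:upper}
Let $H\leq G$ be finitely generated with boundedly many orbits on the levels. Then every subgroup of $G$ containing $H$ is finitely generated, and $\cb(H)<\omega^2$.
\end{thm}
\begin{proof}
For $L\in\mc L$, let $t(L)$ be the largest number of changes of type along an increasing chain in $\mc L$ that starts at $L$. This is finite by Lemma~\ref{lem:types}. If $M\in\mc L$ contains $L$ and has a different type, then $t(M)<t(L)$.

Let $H\leq\Lambda\leq G$, and choose $L\in\mc L$ inside $\Lambda$ with $t(L)$ least. All finitely generated groups between $L$ and $\Lambda$ have the type of $L$. With $Q$ and $N$ as in Proposition~\ref{prop:envelope}, we obtain
\[
N\leq L^\circ\leq\st_\Lambda(X^m)\leq Q.
\]
Subgroups of $Q/N$ are finitely generated, so $\st_\Lambda(X^m)$ is generated by $L^\circ$ and finitely many further elements. Hence, $\Lambda$ is finitely generated.

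We now prove, by induction on $t(L)$, that each $L\in\mc L$ satisfies
\[
\cb(L)<\omega\cdot (t(L)+1).
\]
Let $O$ be the clopen set of subgroups containing $L$. We have just seen that $O\subseteq\mc L$. By induction, the members of $O$ whose type differs from that of $L$ have rank less than $\omega\cdot t(L)$. Thus, every member of $O^{\omega\cdot t(L)}$ has the type of $L$.

Such a group $M$ equals $LM^\circ$, by (T1). The map $M\mapsto M^\circ/N$ is therefore a continuous injection from $O^{\omega\cdot t(L)}$ into $\sub(Q/N)$. By Lemma~\ref{lem:nilpotent} and Observation~\ref{obs:cb}, the set $O^{\omega\cdot t(L)+j}$ is empty for some finite $j$. This completes the induction.
\end{proof}

\section{The structure of $\sub(G)$}

We can now prove Theorem~\ref{thm:main}. Recall from Proposition~\ref{prop:class} that its hypotheses describe exactly the non-cyclic groups $G(P,\sim)$.

\begin{thm}\label{thm:kernel}
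Let $G=G(P,\sim)$ be non-cyclic. For $L\leq G$, the following are equivalent:
\begin{enumerate}
\item $L$ lies outside the perfect kernel of $\sub(G)$.
\item $L$ is finitely generated and has boundedly many orbits on the levels.
\item Every subgroup of $G$ containing $L$ is finitely generated.
\item $\cb(L)<\omega^2$.
\end{enumerate}
The perfect kernel consists of the subgroups that have a trivial section or are not finitely generated.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:upper}, (2) implies (3) and (4). Condition (3) provides a countable neighborhood of $L$, so each of (3) and (4) implies (1).

Suppose that (2) fails. If $L$ is finitely generated, then it has a trivial section by Theorem~\ref{thm:alternative}, and it lies in the kernel by Lemma~\ref{lem:trivial}. If $L$ is not finitely generated, then by Theorem~\ref{thm:upper} none of its finitely generated subgroups satisfies (2). All of these lie in the kernel, and $L$ is their limit. Thus, (1) implies (2).

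The last assertion now follows from Theorem~\ref{thm:alternative}.
\end{proof}

\begin{cor}\label{cor:rank}
If $G=G(P,\sim)$ is not cyclic, then $\sub(G)$ has Cantor--Bendixson rank $\omega^2$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:kernel} shows that the rank is at most $\omega^2$. For the lower bound, put $D:=\ker\lambda$. Since $G$ is stable and self-replicating, Lemma~\ref{lem:stable}(1) gives $x*D\leq G$ for $x\in X$.

We first show that $D/K$ is infinite. If it were finite, then $\mu$ would vanish on $D$. By Observation~\ref{obs:mu}, every element of $D$ would be inactive and have both sections in $D$. This would force $D$ to be trivial and $G$ to be cyclic.

Set $N_j:=\prod_{u\in X^j}u*K$. These normal subgroups decrease, they have trivial intersection, and each $G/N_j$ is virtually abelian. Commutators of $0*D$ with an active element show that $\psi_0(K)\geq D$, whereas $\psi_0(N_1)=K$. Hence, $N_0/N_1$ is infinite, and so is every $N_j/N_{j+1}\cong (N_0/N_1)^{2^j}$.

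Next, let $g\in G$ and choose an inactive $h\in G$ with $h|_0=g$. Lemma~\ref{lem:lambda} gives $\lambda(h|_1)=\lambda(g)$. Multiplying $h$ by an element of $1*D$, we obtain an inactive element of $G$ with both sections equal to $g$. By induction, $G$ contains the diagonal subgroup $\Delta$ of $\prod_{u\in X^n}u*G$ for every $n$. It also contains $N_n$.

Lemma~\ref{lem:diagonal}(2), with $R=G$ and $d=2^n$, now gives $\Delta\in\sub(G)^{\omega\cdot(2^n-1)}$. The group $\Delta$ is finitely generated and has at most $2^n$ orbits on each level, so it lies outside the perfect kernel. As $n$ is arbitrary, the rank of $\sub(G)$ is at least $\omega^2$.
\end{proof}

\section{Applications}

\subsection{Iterated monodromy groups}

The Basilica group \cite{GZ02} is generated by the automorphisms $a$ and $b$ given by
\[
a(0w)=0w,\quad a(1w)=1b(w),\quad b(0w)=1w,\quad b(1w)=0a(w).
\]
It equals $G(P,\sim)$, where $P=\{1^\omega,(01)^\omega,(10)^\omega\}$ is a single equivalence class. The Brunner--Sidki--Vieira group \cite{BSV99} is $G(P,\sim)$ for the two classes $\{0^\omega,1^\omega\}$ and $\{(01)^\omega,(10)^\omega\}$.

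Suppose that $0$ has exact period $n$ under $z^2+c$. By \cite{BN08}, the iterated monodromy group of this polynomial is generated by automorphisms $a_1,\dots,a_n$ of the following form. The element $a_1$ is active, with first level sections $1$ and $a_n$. For $i<n$, the element $a_{i+1}$ is inactive, with first level sections $1$ and $a_i$ in an order prescribed by the kneading sequence. Each $a_i$ is thus some $\tau_{p,q}$ with $p$ and $q$ periodic, and the group has the form $G(P,\sim)$.

Provided that $n\geq 2$, each group above has a non-trivial element that is trivial on a subtree. A level-transitive cyclic group has no such element, so Corollary~\ref{cor:rank} applies.

\begin{cor}\label{cor:examples}
The Chabauty space has Cantor--Bendixson rank $\omega^2$ for the Basilica group, for the Brunner--Sidki--Vieira group, and for the iterated monodromy group of every quadratic polynomial whose critical point is periodic of period at least two.
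\end{cor}

\subsection{Branch groups}\label{sec:branch}

The alphabet $X$ is now any finite set with at least two letters. We use two known facts about a finitely generated branch group $G\leq\Aut(X^*)$. First, every subgroup of $G$ whose normalizer has finite index is finitely generated \cite[Section 3.2]{FGLN}. Second, $G$ is just infinite if and only if every $\rist_G(X^j)$ has finite abelianization \cite[Theorem 4]{Gri00}.

\begin{thm}\label{thm:branch}
If $G\leq\Aut(X^*)$ is a finitely generated branch group, then $\sub(G)$ has Cantor--Bendixson rank at least $\omega$. If $G$ is not just infinite, then the rank is at least $\omega^2$.
\end{thm}
\begin{proof}
Fix $n\geq1$ and $v\in X^n$, and put $R:=\rist_G(v)$ and $d:=|X|^n$. By level-transitivity, we may identify $\rist_G(X^n)$ with $R^d$. The group $R$ is infinite, finitely generated, and residually finite. Let $\Delta\leq R^d$ be the diagonal.

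Suppose that $\Delta\leq L\leq G$. Filter $L\cap R^d$ by requiring successive coordinates to be trivial. Each factor of this filtration is isomorphic to a subgroup of $R$, and this subgroup is normal in $R$ because $L$ contains $\Delta$. A normal subgroup of $R$ is normalized by the finite index subgroup $\rist_G(X^n)$, so it is finitely generated. It follows that $L\cap R^d$, and hence $L$, is finitely generated. The subgroup $\Delta$ therefore has a countable neighborhood and lies outside the perfect kernel.

Lemma~\ref{lem:diagonal}(1) gives $\cb(\Delta)\geq d-1$. Letting $n$ grow proves the first claim.

Now suppose that $G$ is not just infinite. Then some $\rist_G(X^j)$ has infinite abelianization, and so do its finite index subgroups. Hence, $\rist_G(u)$ has infinite abelianization for all long $u$. For $j\geq n$, let $B_j$ be the product of the groups $\rist_G(u)'$ over the vertices $u\in X^j$ below $v$. These normal subgroups of $R$ decrease and have trivial intersection. The quotient $R/B_j$ is virtually abelian, and for large $j$ its rank is at least $|X|^{j-n}$. A subsequence of $(B_j)$ thus satisfies the hypotheses of Lemma~\ref{lem:diagonal}(2), and we obtain $\cb(\Delta)\geq\omega\cdot(d-1)$. Letting $n$ grow proves the second claim.
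\end{proof}

The Hanoi towers group on three pegs is a finitely generated branch group that is not just infinite; see \cite{Ski20}.

\begin{cor}
The Chabauty space of the Hanoi towers group on three pegs has Cantor--Bendixson rank at least $\omega^2$.
\end{cor}

\end{document}
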